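\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\PT{$\mathcal{PT}$}
\def\R{\mathcal{R}}
\def\D{\mathcal{D}}
\def\I{\mathcal{I}}
\def\tO{\widetilde{O}}
\def\tA{\tilde{A}}
\def\tB{\tilde{B}}
\def\tu{\tilde{u}}
\def\ts{\tilde{s}}
\def\tQ{\tilde{Q}}
\def\Real{\operatorname{Re}}
\def\Imag{\operatorname{Im}}
\def\sech{\operatorname{sech}}

\title{Second-order exponential asymptotics and symmetry breaking of solitons
in \PT-symmetric periodic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Band-edge solitons in one-dimensional parity-time (\PT)-symmetric periodic
potentials are analyzed to second exponential order, with rigorous error
bounds. At first order, a bound state of solitons at positions $\zeta_k$ must
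satisfy $\sum\sin2\zeta_k\approx0$. This allows non-\PT-symmetric pairs, which
Nixon and Yang predicted but found numerically not to exist. We show that the
second order imposes the independent condition $\sum\sin4\zeta_k\approx0$
whenever a determinant of Stokes constants is nonzero. In that case every one-
and two-soliton state is exactly \PT-symmetric. Three solitons, however, can
meet both conditions, and we construct isolated non-\PT-symmetric three-soliton
states at a sequence of propagation constants tending to the band edge. The
sharp power threshold for asymmetry is therefore three times the power of one
soliton. At the lowest edge of the sinusoidal \PT\ lattice, the determinant is
shown to be nonzero for all lattice depths outside a discrete set.
\end{abstract}

\section{Introduction}

Light in a periodic medium with balanced gain and loss obeys the nonlinear
Schr\"odinger equation with a \PT-symmetric potential \cite{Mus,KYZ}. This
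equation is not conservative, yet it has continuous families of solitons that
share the symmetry of the potential. Solitons without that symmetry are much
harder to find. Yang \cite{Yang1} gave perturbative arguments that they do not
form continuous families. Potentials of the Wadati form $-g^2+ig'$, for which
the stationary equation has a conserved quantity, are known exceptions
\cite{Yang2,KZ}. In other complex potentials one meets approximate solitons
that appear not to correspond to true ones \cite{ZSA}.

Near a Bloch-band edge, solitons are wide wave packets whose positions are
fixed by exponentially small terms. These terms were computed formally for real
potentials in \cite{HAY,AHY}, and for \PT-symmetric potentials by Nixon and
Yang \cite{NY}, who obtained two families of single solitons and infinitely
many families of bound states. The existence of symmetric single solitons was
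later proved by Dohnal and Pelinovsky \cite{DP}. The analysis in \cite{NY} also
predicts non-\PT-symmetric bound states, made of an on-site and an off-site
soliton. High-precision computations in that paper produced residuals as small
as $10^{-13}$ but no true solutions, and the authors attributed the failure to
terms beyond the leading exponential order. To our knowledge those terms have
not been identified, and the nonexistence has not been proved.

In this paper we identify them. Each time a solution passes through a soliton
core, two tail invariants, an energy and a flux, jump by an exponentially small
vector. To leading order the direction of this vector does not depend on the
position of the core. The two matching conditions then reduce to one, which is
why the spurious bound states appear. The degeneracy is lifted by the second
Fourier harmonic of the jump, whose exponential order is the square of the
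first. We compute this harmonic and deduce, under an explicit nondegeneracy
condition, that all two-soliton states are \PT-symmetric. We also find
non-\PT-symmetric states of three solitons. They are isolated, and so are
consistent with \cite{Yang1}.

Our method differs from the Fourier-transform method of \cite{NY}. It uses
complex matching in the manner of Lazutkin and Gelfreich \cite{Gel,BFGS}, a
reversible version of Moser's normal form \cite{Moser}, and the separatrix map
\cite{PiT}. Higher Stokes constants and higher harmonics of separatrix
splitting have been studied for area-preserving maps \cite{GS,MSS}. The new
feature here is that the splitting is a vector, and the existence of solutions
is decided by the angle between its first two harmonics. All the estimates we
need are proved below.

\section{\PT-symmetric and non-\PT-symmetric solitons}

Stationary solutions $\Psi=\psi(x)e^{-i\mu t}$ of
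$i\Psi_t+\Psi_{xx}-V\Psi+\sigma|\Psi|^2\Psi=0$ satisfy
\begin{equation}\label{eq:psi}
\psi''+(\mu-V)\psi+\sigma|\psi|^2\psi=0 .
\end{equation}
Here $\mu$ is real, $\sigma=\pm1$, and $V$ is continuous and $\pi$-periodic with
$V(-x)=\overline{V(x)}$. A \emph{soliton} is a nonzero solution in
$H^1(\mathbb R)$, and its power is $P=\int|\psi|^2dx$. It is \emph{\PT-symmetric}
if, after multiplication by a constant phase,
$\psi(2x_c-x)=\overline{\psi(x)}$ for some $x_c\in\frac\pi2\mathbb Z$. The mean
over a period is written $\langle\cdot\rangle$.

Let $\mathcal M(\mu)$ be the monodromy matrix of the linear equation. We
consider a simple band edge, that is, a real $\mu_0$ at which
$\operatorname{tr}\mathcal M=\pm2$ and
$\partial_\mu\operatorname{tr}\mathcal M\ne0$. In the adjacent gap,
$\pm\operatorname{tr}\mathcal M=2\cosh\pi\kappa$ with $\kappa>0$, and
$\mu=\mu_0-D\kappa^2+O(\kappa^4)$ with $D\neq0$. The exponentially small
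parameter is
\[
q=e^{-\pi/\kappa}.
\]
In the notation of \cite{NY}, $\kappa\sim\epsilon/\beta$ and
$q\sim e^{-\pi\beta/\epsilon}$. We write $\tO(f)$ for a quantity that is
$O(\kappa^{-c}f)$ for some constant $c$.

The matrix $\Omega=\pi^{-1}\log(\pm\mathcal M)$ is holomorphic in $\kappa^2$ and
satisfies $\Omega^2=\kappa^2$. It is nonzero at $\kappa=0$ because the edge is
simple. Write the fundamental matrix as $\mathcal P(x)e^{x\Omega}$. Let
$\mathbf e$ be a real multiple of $(0,1)^T$, or of $(i,0)^T$ if the band-edge
Bloch mode vanishes at $x=0$. Then $\Omega\mathbf e$ and $\mathbf e$ are
independent, and we set
$(\psi,\psi')^T=\mathcal P(x)(A\,\Omega\mathbf e+B\,\mathbf e)$. Thus
$\psi=pA+\nu B$, where $p$ is the Bloch mode at $\kappa=0$, and \eqref{eq:psi}
becomes
\begin{equation}\label{eq:AB}
A'=B+\frac{\sigma}{w}\,\nu\,\psi^2\tilde\psi,\qquad
B'=\kappa^2A-\frac{\sigma}{w}\,p\,\psi^2\tilde\psi,\qquad
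w=\det(\Omega\mathbf e,\mathbf e),
\end{equation}
with $\tilde\psi=\bar\psi$. The involution
$(\psi,\psi')\mapsto(\bar\psi,-\bar\psi')$ anticommutes with $\Omega$ and
reverses $\mathbf e$. Hence $p(-x)=\overline{p(x)}$,
$\nu(-x)=-\overline{\nu(x)}$, and $w$ and $\langle p^3\bar p\rangle$ are real.
We assume that $\sigma\langle p^3\bar p\rangle/w>0$ at $\kappa=0$, which is the
condition for a sech-shaped envelope to exist. We scale $\mathbf e$ so that
\begin{equation}\label{eq:norm}
\sigma\langle p^3\bar p\rangle/w=2\qquad(\kappa=0).
\end{equation}
A single soliton is then approximately $\kappa p\sech\kappa(x-\zeta)$, with power
$P_1=2\kappa\langle|p|^2\rangle$.

We treat the conjugates of $A,B$ as independent variables $\tA,\tB$, and put
$\tilde\psi=p(-x)\tA-\nu(-x)\tB$. This gives a $\pi$-periodic system
\begin{equation}\label{eq:Y}
Y'=F(x,Y),\qquad Y=(A,B,\tA,\tB).
\end{equation}
It is reversible, meaning that $F(-x,\R Y)=-\R F(x,Y)$ for
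$\R Y=(\tA,-\tB,A,-B)$. It is also invariant under the gauge maps
$Y\mapsto(\lambda A,\lambda B,\tA/\lambda,\tB/\lambda)$. Solutions with
$\tA=\bar A$ and $\tB=\bar B$ are called real.

In Section~\ref{sec:sing} we define two Stokes constants
$C_1,C_2\in\mathbb C^2$. They depend only on the equation at $\mu=\mu_0$. With
$a\wedge b=a_1b_2-a_2b_1$, let
\begin{equation}\label{eq:D}
c_n=-2\Imag C_n,\qquad \D=c_1\wedge c_2 .
\end{equation}

\begin{theorem}\label{th1}
Suppose $\D\ne0$, and fix an integer $n_0$. For all sufficiently small $\kappa$,
every soliton with $P\le(n_0+\frac12)P_1$ has the form
\begin{equation}\label{eq:shape}
\psi=\kappa\,p(x)\sum_{k=1}^n e^{i\theta_k}\sech\kappa(x-\zeta_k)+o(\kappa),
\qquad P=(n+o(1))P_1,
\end{equation}
with $n\le n_0$ and $\zeta_{k+1}-\zeta_k\ge(\pi+o(1))\kappa^{-2}$. Its positions
satisfy
\begin{equation}\label{eq:rule}
\sum_{k=1}^n\sin2\zeta_k=\tO(q),\qquad \sum_{k=1}^n\sin4\zeta_k=\tO(q).
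\end{equation}
If $n\le2$, the soliton is \PT-symmetric.
\end{theorem}

\begin{theorem}\label{th2}
Suppose $\D\neq0$. For every large integer $m$ there is a value
$\kappa_m\sim m^{-1/2}$ at which \eqref{eq:psi} has a non-\PT-symmetric soliton
of the form \eqref{eq:shape}, with $n=3$ and
\[
\zeta_k=\frac\pi4+(k-2)\Big(m+\frac13\Big)\pi+O(\kappa_m),\qquad k=1,2,3 .
\]
Up to a constant phase, this solution $(\mu,\psi)$ is isolated in
$\mathbb R\times H^1(\mathbb R)$.
\end{theorem}

Thus, for each $\delta>0$, all solitons sufficiently near the edge with
$P\le(3-\delta)P_1$ are \PT-symmetric, and the number $3$ cannot be increased.
Some nondegeneracy assumption is natural. For real potentials $\D=0$, because
the flux is conserved, and asymmetric pairs are found there \cite{AHY}. The
assumption can be verified for the family of lattices used in \cite{NY}.

\begin{theorem}\label{th3}
Let $V=V_0[\sin^2x+iW_0\sin2x]$ with $0<|W_0|<\frac12$ fixed, let $\sigma=1$, and
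let $\mu_0$ be the lowest band edge. Then $\D$ is real-analytic in
$V_0\in[0,\infty)$, and
\[
\D=-16\pi^2W_0^3V_0^3+O(V_0^4)\qquad(V_0\to0).
\]
Hence Theorems \ref{th1} and \ref{th2} apply to all $V_0>0$, with at most
finitely many exceptions in each bounded interval.
\end{theorem}

\section{The perturbation series}\label{sec:series}

We need two series that solve the problem to all algebraic orders, one for the
integrals of motion and one for the soliton. Give $A,\tA,\kappa$ weight $1$ and
$B,\tB$ weight $2$. Regarded as a derivation, $F=F_1+F_2+\cdots$, where $F_j$
raises the weight by $j$. The linear part of $F$ is independent of $x$ and lies
in $F_1$. By \eqref{eq:norm}, the mean $\bar F$ of $F_1$ is the envelope system
$A'=B$, $B'=\kappa^2A-2A^2\tA$, together with its tilde counterpart.

Gauge-invariant polynomials are generated by $\kappa^2$ and
\[
\rho=A\tA,\qquad \chi=\frac{A\tB+\tA B}2,\qquad
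H_0=B\tB-\kappa^2\rho+\rho^2,\qquad J_0=\frac{\tA B-A\tB}{2i}.
\]
These satisfy $\bar FH_0=\bar FJ_0=0$, $\bar F\rho=2\chi$ and
\begin{equation}\label{eq:chi}
\chi^2+J_0^2=\rho\,(H_0+\kappa^2\rho-\rho^2).
\end{equation}
The map $\R$ fixes $\rho,H_0,J_0$ and reverses $\chi$. So a gauge-invariant
polynomial that is odd under $\R$ has the form $\chi f(\rho,H_0,J_0,\kappa^2)$,
and it equals $\bar F$ applied to $\frac12\int_0^\rho f\,d\rho$.

We seek an integral $\sum G_k$ whose first term is $H_0$ or $J_0$. Here $G_k$ is
a gauge-invariant polynomial of weight $k$ with periodic coefficients, and
$G_k(-x,\R Y)=G_k(x,Y)$. The equation at weight $k+1$ is
\[
\partial_xG_{k+1}+F_1G_k+\sum_{j\ge2}F_jG_{k+1-j}=0 .
\]
Suppose the lower terms and the zero-mean part of $G_k$ are known. The mean of
this equation equates $\bar F\langle G_k\rangle$ to a known polynomial that is
odd under $\R$, and we solve it by the integral above. Integration in $x$ then
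gives the zero-mean part of $G_{k+1}$, with the required symmetry. Truncating at
weight $N$, we obtain an energy $H^N$ and a flux $J^N$. They are real on real
solutions, and
\begin{equation}\label{eq:HJ}
(\partial_x+F)(H^N,J^N)\ \text{ contains only terms of weight}\ \ge N+1 .
\end{equation}

For the soliton we use the two-scale equation
\begin{equation}\label{eq:two}
(\partial_x+\partial_\tau)Y=F(x,Y),\qquad Y(x+\pi,\tau)=Y(x,\tau).
\end{equation}
If $Y$ solves \eqref{eq:two}, then $Y(x,x-z)$ solves \eqref{eq:Y} for each
complex $z$. The variable $x$ always stays real. Let $S=\kappa\sech\kappa\tau$
and $T=\kappa\tanh\kappa\tau$, both of weight $1$. Then $S'=-ST$, $T'=S^2$ and
$S^2+T^2=\kappa^2$.

We seek $\sum_{k\ge1}Y_k$, starting from $Y_1=(S,-ST,S,-ST)$. Each $Y_k$ is a
polynomial in $S,T$ that is odd in $S$, with
$Y_k(-x,-\tau)=\R Y_k(x,\tau)$. Its $A$-components have weight $k$, its
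$B$-components have weight $k+1$, and its zero-mean part is divisible by $S^3$.
As before, the zero-mean part of $Y_{k+1}$ follows by integration in $x$ once
the mean equation for $\langle Y_k\rangle$ has been solved.

That mean equation is the linearized envelope system. Its forcing comes from
the cubic terms, so it is divisible by $S^3$. Eliminate the $B$-components, and
write the $A$- and $\tA$-components as $f_e\pm f_o$. By reversibility we obtain
\[
L_6f_e=h_e,\qquad L_2f_o=h_o,\qquad L_c=\partial_\tau^2-\kappa^2+cS^2 .
\]
Here $h_e$ is a combination of the $S^j$, and $h_o$ of the $TS^j$, with odd
$j\ge3$ and coefficients polynomial in $\kappa^2$. Since
\begin{align*}
L_6S^j&=(j^2-1)\kappa^2S^j-(j-2)(j+3)S^{j+2},\\
L_2(TS^j)&=(j^2-1)\kappa^2TS^j-j(j+3)TS^{j+2},
\end{align*}
both equations have unique solutions of the required form, found by descending
in $j$. We put $Y^N=\sum_{k\le N+1}Y_k$. Its residual in \eqref{eq:two} is
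divisible by $S^3$.

\section{Solutions near the complex singularities}\label{sec:sing}

The functions $S$ and $T$ have poles at $\pm\tau_*$, where
$\tau_*=i\pi/(2\kappa)$. Let $r=\pi/(2\kappa)-|\Imag\tau|$. We work in the strip
$r\ge r_0$, with $r_0$ a large constant, and use the norm
\[
|Y|_d=d\,(|A|+|\tA|)+d^2(|B|+|\tB|),\qquad
d=\min(|\tau-\tau_*|,\,|\tau+\tau_*|,\,1/\kappa).
\]
In terms of $t=\tau-\tau_*$ we have $S=-i\kappa/\sinh\kappa t$ and
$T=\kappa\coth\kappa t$. So we can include the \emph{inner problem} $\kappa=0$,
in which $S=-i/t$, $T=1/t$, $d=|t|$ and $r=-\Imag t$.

In the strip, $S$, $T$ and $\kappa$ are $O(1/d)$. Hence $|Y^N|_d$ is bounded by a
constant independent of $N$, provided that $r_0$ is large and $\kappa$ is small.
The residual of $Y^N$ has norm $O(d^{-N-1}|dS|^3)$. Consider a solution and an
approximate solution with residual $\mathcal E$, both within distance $1$ of
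$Y^N$, along a horizontal line $\tau=x-z$. Their difference $E$ satisfies
\begin{equation}\label{eq:gron}
\Big|\frac{d}{dx}|E|_d\Big|\le\frac{K_1}{d}\,|E|_d+|\mathcal E|_d ,
\end{equation}
with $K_1$ independent of $N$.

Fix a large constant $L$. By Gronwall's inequality there is a $K$, again
independent of $N$, with the following two properties in
$|\Real\tau|\le L/\kappa$. Between two points on the same side of
$\Real\tau=0$, errors grow at most by a factor $O((d_{\max}/d_{\min})^K)$. Across
$|\Real\tau|\le\ell$, they grow at most by a factor $O(\ell^K)$. We choose
\[
M=2K+8,\qquad \Lambda=4M+K+2,\qquad N\ge2\Lambda ,
\]
then $r_0$ large, and then $\kappa$ small. Implied constants may depend on $N$
and $L$.

\begin{lemma}\label{lem1}
For small $\kappa\ge0$, equation \eqref{eq:two} has unique solutions $Y^-$ on
$\Real\tau\le1$ and $Y^+$ on $\Real\tau\ge-1$, holomorphic in $\tau$, such that
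$|Y^\pm-Y^N|_d=O(d^{-N}|dS|^3)$. On $\Real\tau=0$, $r\ge r_0+1$,
\begin{equation}\label{eq:diff}
|Y^--Y^+|_d=O(e^{-r/2}+\kappa^{N/3}).
\end{equation}
\end{lemma}

\begin{proof}
The difference $Y^--Y^N$ solves a Volterra equation on horizontal lines,
starting from $\Real\tau=-\infty$. Its Picard iterates are periodic in $x$ and
holomorphic in $\tau$. For $\Real\tau\le-1/\kappa$, the growth rate in
\eqref{eq:gron} is $\kappa(1+O(e^{2\kappa\Real\tau}))$, while the residual is
$O(\kappa^{N+1}e^{3\kappa\Real\tau})$. On the rest of the line, the decay
$d^{-N-1}$ of the residual dominates the growth $d^K$. This gives convergence,
the bound and uniqueness. The same argument applies to $Y^+$.

For $r\ge1/\kappa$, \eqref{eq:diff} follows from these bounds. For
$r\le r_1:=1/\kappa$ it suffices to treat the upper half of the strip. (When
$\kappa=0$, we let $r_1\to\infty$ at the end.) Put
$W(x,r)=\operatorname{diag}(r,r^2,r,r^2)(Y^--Y^+)$ at $t=-ir$. By
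\eqref{eq:two} and holomorphy,
\[
\partial_rW=i\partial_xW+\mathcal BW,\qquad \|\mathcal B\|\le K/r ,
\]
where we may assume $K$ was chosen large enough for this bound. Let $W_+$ and
$W_-$ be the $L^2$ norms of the parts of $W$ with harmonics $e^{2inx}$, $n>0$
and $n\le0$ respectively. Then
\[
(W_-^2-W_+^2)'\ge4W_+^2-\frac{2K}r(W_+^2+W_-^2),\qquad
(W_+^2)'\le-4W_+^2+\frac{2K}r(W_+^2+W_-^2).
\]
For $r\ge2K$, the first inequality shows that $r^{2K}(W_-^2-W_+^2)$ is
nondecreasing. Hence $W_-^2\le W_+^2+\varepsilon^2$, where
$\varepsilon=r_1^K\|W(\cdot,r_1)\|_{L^2}=O(r_1^{K-N})$. The second inequality
now gives $(W_+^2)'\le-2W_+^2+\varepsilon^2$, so
$\|W\|_{L^2}=O(e^{-r}+r_1^{K-N})$. Cauchy's estimate in $\tau$ and
\eqref{eq:two} give $\|W\|_{H^1}=O(1)$. Then \eqref{eq:diff} follows from
$\|W\|_\infty^2\le{\rm const}\,\|W\|_{L^2}\|W\|_{H^1}$.
\end{proof}

For $\kappa>0$, uniqueness gives $Y^+(x,\tau)=\R Y^-(-x,-\tau)$. By
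\eqref{eq:gron} and \eqref{eq:diff}, for large $\ell\le L/\kappa$ the solution
$Y^-$ continues to the right, and
\begin{equation}\label{eq:cont}
|Y^--Y^+|_d=O(\ell^{-4})\qquad\text{for}\quad
0\le\Real\tau\le\ell,\quad r\ge M\log\ell .
\end{equation}
In particular it is defined along the curve $t_\ell=\ell-iM\log\ell$. Set
\[
\I(x,t)=(H^N,J^N)(x,Y^-),\qquad
f_n(t;\kappa)=e^{2int}\langle e^{-2inx}\I(x,t)\rangle,\qquad n=1,2 .
\]
By \eqref{eq:HJ},
\begin{equation}\label{eq:fn}
\partial_tf_n=e^{2int}\langle e^{-2inx}(\partial_x+\partial_t)\I\rangle
=O(d^{-N-1}e^{4r}).
\end{equation}
Therefore $f_n(t_{\ell'};\kappa)-f_n(t_\ell;\kappa)=O(\ell^{4M-N})$ for
$\ell\le\ell'\le L/\kappa$. This allows us to define the \emph{Stokes constants}
\begin{equation}\label{eq:Cn}
C_n=\lim_{\ell\to\infty}f_n(t_\ell;0),\qquad n=1,2 .
\end{equation}
Increasing $N$ does not change $C_n$, since the inner solution is unchanged and
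$\I$ changes by $O(\ell^{-N})$. By \eqref{eq:fn} with $N$ large, increasing $M$
does not change $C_n$ either.

We match the problem for $\kappa>0$ to the inner problem at
$\ell=\kappa^{-1/\Lambda}$. On the horizontal line through $t_\ell$, the two
solutions $Y^-$ differ by $O(\ell^{-N}+\kappa^2\ell^2)$ at $\Real t=-\ell$. For
$|\Real t|\le\ell$, the two vector fields differ by $O(\kappa^2\ell)$ in the
norm $|\cdot|_d$. Thus \eqref{eq:gron} gives
\[
f_n(t_\ell;\kappa)-f_n(t_\ell;0)
=O\big(\ell^{4M+K}(\ell^{-N}+\kappa^2\ell^2)\big)=O(\kappa).
\]
Since also $\ell^{4M-N}=O(\kappa)$, we conclude that
\begin{equation}\label{eq:match}
f_n(t_{L/\kappa};\kappa)=C_n+O(\kappa),\qquad n=1,2 .
\end{equation}

\section{Solutions in the tail region}

The truncated integrals are conserved only to algebraic order. In the tails we
replace them by exact ones. Write $A=\kappa(u+s)$ and $B=\kappa^2(u-s)$, and
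likewise with tildes. For $y=(u,\tu,s,\ts)$, system \eqref{eq:Y} becomes
\[
y'=\kappa\big(\Sigma y+\mathcal N(x,y)\big),\qquad
\Sigma=\operatorname{diag}(1,1,-1,-1).
\]
Here $\mathcal N$ is cubic, and its coefficients are bounded in $C^1$ uniformly
in $\kappa$. The reversor exchanges $u$ with $\ts$ and $\tu$ with $s$. The gauge
generator is $\Gamma=\operatorname{diag}(1,-1,1,-1)$.

\begin{lemma}\label{lem2}
In a neighborhood of $0$ independent of $\kappa$, there is a change of variables
$y=\eta+\varphi(x,\eta)$, with $\varphi=O(|\eta|^3)$, after which
\begin{equation}\label{eq:nf}
\eta'=\kappa(\omega\Sigma+\vartheta\Gamma)\eta .
\end{equation}
It is periodic in $x$, holomorphic in $\eta$ and analytic in $\kappa>0$, and it
respects reversibility, gauge invariance and reality. If the components of
$\eta$ are again called $(u,\tu,s,\ts)$, then $\omega$ and $\vartheta$ depend
only on $\kappa$ and on the exact integrals $Q=u\ts$ and $\tQ=\tu s$. Moreover
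$\omega-1$ and $\vartheta$ are $O(|Q|+|\tQ|)$.
\end{lemma}

\begin{proof}
Let $\mathsf E$ denote differentiation along $\Sigma\eta$. For
gauge-equivariant $\varphi$ we must solve
\[
(\kappa^{-1}\partial_x+\mathsf E-\Sigma)\varphi
+\big((\omega-1)\Sigma+\vartheta\Gamma\big)\eta
=\mathcal N(x,\eta+\varphi)-(\omega-1)\mathsf E\varphi-\vartheta\Gamma\varphi .
\]
We use the Banach algebra of series $\sum\varphi_{nk}e^{2inx}\eta^k$ with norm
$\sum|\varphi_{nk}|\varrho^{|k|}$. If $\mathsf E\eta^k=j\eta^k$, the first
operator multiplies $e^{2inx}\eta^k$ by $2in/\kappa+j\mp1$. This number is either
zero or has modulus at least $(1+|j|)/3$.

By gauge equivariance, the terms in the kernel have the form
$(ug_1,\tu g_2,sg_3,\ts g_4)$, where the $g_i$ are functions of $Q,\tQ$. If
$\varphi(-x,\R\eta)=\R\varphi(x,\eta)$, the right side satisfies the same
relation with a minus sign. Its kernel part then has $g_4=-g_1$ and $g_3=-g_2$.
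So the kernel part determines $\omega$ and $\vartheta$, and the remaining part
determines a reversible $\varphi$ with no kernel terms.

In the norm
$\|\varphi\|+\|\mathsf E\varphi\|+\varrho\|\omega-1\|+\varrho\|\vartheta\|$, the
resulting map sends a ball of radius $O(\varrho^3)$ into itself and has
Lipschitz constant $O(\varrho^2)$, uniformly in $\kappa$. For small $\varrho$ it
has a unique fixed point, which inherits reality and analyticity in $\kappa$.
\end{proof}

Express $H^N$ and $J^N$ in the variables $(x,\eta)$. Let $I=(H,J)$ consist of
their terms that are independent of $x$ and annihilated by $\mathsf E$. Then $I$
is a function of $Q,\tQ$, so it is an exact integral and is invariant under
$\R$. By \eqref{eq:HJ}, the operator $\kappa^{-1}\partial_x+\omega\mathsf E$ maps
the remaining terms to $O(\kappa^N)$. On such terms it has a bounded inverse, by
a Neumann series in $\omega-1$. Hence
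\begin{equation}\label{eq:I}
I=(H^N,J^N)+O(\kappa^N).
\end{equation}
From the quadratic parts of $H_0$ and $J_0$,
\begin{equation}\label{eq:IQ}
(\kappa^{-4}H,\ \kappa^{-3}J)=\big(-2(Q+\tQ),\ -i(Q-\tQ)\big)
+O(\kappa|\mathbf Q|+|\mathbf Q|^2),\qquad \mathbf Q=(Q,\tQ).
\end{equation}
We may therefore use $I$ in place of $(Q,\tQ)$ as a coordinate near $0$.

Let $\gamma^2$ be the product of the coefficients of $e^{\kappa\tau}$ in the $u$-
and $\tu$-components of $Y^N$ as $\tau\to-\infty$. Then $\gamma=2+O(\kappa)$. We
say that a solution of \eqref{eq:nf} has \emph{outgoing data} $(z,I)$, or
\emph{incoming data} $(z',I)$, if
\begin{equation}\label{eq:data}
u\tu=\gamma^2e^{2\kappa\omega(x-z)},\qquad\text{or}\qquad
s\ts=\gamma^2e^{-2\kappa\omega(x-z')},
\end{equation}
respectively. Either set of data determines the solution up to gauge. The
solution $Y^-(x,x-z)$ has outgoing data $(z,0)$, and $Y^+(x,x-z)$ has incoming
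data $(z,0)$. We take $L$ so large that $Y^\pm$ lie well inside the
neighborhood of Lemma~\ref{lem2} when $\pm\kappa\Real\tau\ge L-1$.

\section{The separatrix map}

Let $|\Imag z|\le\pi/(2\kappa)-M\log(L/\kappa)$ and $|I|\le\kappa^M$, and
consider the solution with outgoing data $(z,I)$. At $\kappa(x-\Real z)=-L$, in
a suitable gauge, it is within $O(\kappa^{M-4})$ of $Y^-(x,x-z)$. By
\eqref{eq:gron} and \eqref{eq:cont}, at $\kappa(x-\Real z)=L$ it is within
$O(\kappa^4)$ of $Y^+(x,x-z)$. So it returns to the tail region with incoming
data $(z',I')$. The differences $z'-z$ and $I'-I$ are holomorphic,
$\pi$-periodic in $z$, and $O(\kappa^3)$.

For real $z$, \eqref{eq:HJ} and \eqref{eq:I} give $I'-I=O(\kappa^N)$, which
bounds the mean of $I'-I$ over $z$. If the strip is narrowed by
$M\log(1/\kappa)$, the other harmonics become $O(\kappa^{2M})$. On the narrower
strip the map is therefore $O(\kappa^3)$-close to the identity in the variables
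$(z,\kappa^{-M}I)$. By Cauchy's estimates and the contraction principle, on a
slightly smaller domain we may use the midpoints $\zeta=(z+z')/2$ and
$\hat I=(I+I')/2$ as independent variables:
\begin{equation}\label{eq:map}
z'-z=\alpha(\zeta,\hat I),\qquad I'-I=\beta(\zeta,\hat I).
\end{equation}
The functions $\alpha$ and $\beta$ are holomorphic and $O(\kappa^3)$ for
$|\Imag\zeta|\le\pi/(2\kappa)-3M\log(1/\kappa)$ and $|\hat I|\le\kappa^M/2$. For
real arguments they are real and analytic in $\kappa$.

The advantage of midpoints is that reversibility takes a simple form.
Reflecting a passage $(z,I)\mapsto(z',I')$ gives the passage
$(-z',I')\mapsto(-z,I)$. Hence $\alpha$ is even in $\zeta$ and $\beta$ is odd:
\begin{equation}\label{eq:four}
\alpha=\sum_{n\ge0}\alpha_n(\hat I)\cos2n\zeta,\qquad
\beta=\sum_{n\ge1}\beta_n(\hat I)\sin2n\zeta,\qquad
|\alpha_n|,\,|\beta_n|\le(\kappa^{-6M}q)^n .
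\end{equation}
Each derivative in $\hat I$ costs only a power of $\kappa$. Let $b_n=\beta_n(0)$,
and let $b_1'$ be the Jacobian matrix of $\beta_1$ at $0$. We now show that
\begin{equation}\label{eq:main}
b_1=q\,\big(c_1+O(\kappa)\big),\qquad
b_1\wedge b_2=q^3\,\big(\D+O(\kappa)\big).
\end{equation}

Let $\Theta(z)=\sum\Theta_ne^{2inz}$ be the value of $I'$ for the outgoing data
$(z,0)$. At $t=t_{L/\kappa}$, \eqref{eq:I} gives
$\I(x,t)=\Theta(x-t-\tau_*)+O(\kappa^N)$. Since $e^{-2in\tau_*}=q^{-n}$, we get
$f_n=q^{-n}\Theta_n+O(\kappa^{N-4M})$. Then \eqref{eq:match} yields
\begin{equation}\label{eq:Theta}
\Theta_n=q^n\big(C_n+O(\kappa)\big),\qquad n=1,2 .
\end{equation}
On the other hand, $\Theta=\beta(\zeta,\Theta/2)$. For real $z$ we have
$\zeta=z_1+\tO(q)$, where $z_1=z+\alpha_0(0)/2=z+O(\kappa^3)$. Expanding
\eqref{eq:four},
\begin{align*}
\Theta&=b_1\sin2z_1+\tO(q^2),\\
b_1\wedge\Theta&=\tfrac12(b_1\wedge b_1'b_1)\sin^22z_1
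+(b_1\wedge b_2)\sin4z_1+\tO(q^4).
\end{align*}
The first line and \eqref{eq:Theta} give the formula for $b_1$. In the second
line, $\sin^22z_1$ contributes only to the real part of the coefficient of
$e^{4iz_1}$. Taking the imaginary part,
\[
b_1\wedge b_2=-2\Imag\big(e^{-2i\alpha_0(0)}\,b_1\wedge\Theta_2\big)+\tO(q^4).
\]
With \eqref{eq:Theta}, this proves \eqref{eq:main}.

\section{Construction of multi-soliton bound states}

From now on $\D\ne0$. In particular $c_1\ne0$, so $|b_1|$ is comparable to $q$.

A soliton decays as $x\to-\infty$, so it has real outgoing data $(z_1,I_0)$ with
$I_0=0$. After its first core it returns to the tail region with invariants
$I_1$. If $I_1=0$, it decays as $x\to+\infty$. Otherwise $u$ grows and a second
core follows, and so on. Let $\zeta_k$ be the midpoint position of the $k$th
core, and let $\alpha^{(k)}$ be the corresponding value of $\alpha$. By
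\eqref{eq:map} and \eqref{eq:data},
\begin{gather}
I_k-I_{k-1}=\beta\Big(\zeta_k,\frac{I_k+I_{k-1}}2\Big),\label{eq:jump}\\
\kappa\Big(\zeta_{k+1}-\zeta_k-\frac{\alpha^{(k)}+\alpha^{(k+1)}}2\Big)
+\frac1{\omega(I_k)}\log\frac{|Q(I_k)|}{\gamma^2}=0 .\label{eq:flight}
\end{gather}
Conversely, a solution of these equations with $I_0=I_n=0$ and
$I_1,\dots,I_{n-1}\neq0$ gives a soliton with $n$ cores.

For $k\le n_0+1$ we have $I_k=\tO(q)$, so the description remains valid. The
bound on $\zeta_{k+1}-\zeta_k$ in Theorem~\ref{th1} follows from
\eqref{eq:flight}. On $\kappa|x-\zeta_k|\le L$ the solution equals
$\kappa p\,e^{i\theta_k}\sech\kappa(x-\zeta_k)+o(\kappa)$. Outside these
intervals, by \eqref{eq:nf}, it decays exponentially away from the neighboring
cores, and each tail has size $O(\kappa e^{-L})$ and power $O(\kappa e^{-2L})$.
Since $L$ may be taken arbitrarily large, each core carries power
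$(1+o(1))P_1$. A soliton with $P\le(n_0+\frac12)P_1$ thus has $n\le n_0$ cores
and satisfies \eqref{eq:shape}.

\paragraph{The two matching conditions.}
For any positions with $|\Imag\zeta_k|\le1$, equation \eqref{eq:jump} with
$I_0=0$ determines $I_1,\dots,I_n$ by the contraction principle. Put $h_0=0$ and
$h_k=\sum_{j\le k}\sin2\zeta_j$. Then $I_k=h_kb_1+\tO(q^2)$, and
\[
b_1\wedge(I_k-I_{k-1})=(b_1\wedge b_1'b_1)\,\frac{h_k+h_{k-1}}2\,(h_k-h_{k-1})
+(b_1\wedge b_2)\sin4\zeta_k+\tO(q^4).
\]
The first term on the right telescopes when we sum over $k$. So $I_n=0$ is
equivalent to $\Phi_1=\Phi_2=0$, where by \eqref{eq:main}
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_1&:=\frac{b_1\cdot I_n}{b_1\cdot b_1}=\sum_k\sin2\zeta_k+\tO(q),\\
\Phi_2&:=\frac{b_1\wedge I_n-\frac12(b_1\wedge b_1'b_1)\Phi_1^2}{b_1\wedge b_2}
=\sum_k\sin4\zeta_k+\tO(q).
\end{split}
\end{equation}
This proves \eqref{eq:rule}.

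The first condition is the one found in \cite{NY}. The non-\PT-symmetric pairs
predicted there have $\zeta_2-\zeta_1\in\frac\pi2+\pi\mathbb Z$. They satisfy the
first condition, but the second sum equals $2\sin4\zeta_1$. The resulting
mismatch in $I_2$ is only of order $q^2$, which is consistent with the very
small residuals reported in \cite{NY}.

\paragraph{One and two solitons.}
Exact symmetry needs a sharper argument, which also covers the zeros of
$\sin4\zeta_1$. Fix a real $\hat I=\tO(q)$. In terms of the Chebyshev
polynomials $U_n$ of the second kind,
\[
\beta(\zeta,\hat I)=\sin2\zeta\;\Pi(\cos2\zeta),\qquad
\Pi(\xi)=\sum_{n\ge1}\beta_n(\hat I)\,U_{n-1}(\xi).
\]
On $[-1,1]$ we have $\Pi=b_1+\tO(q^2)$ and $\Pi'=2b_2+\tO(q^3)$. Hence $\Pi\neq0$,
and by \eqref{eq:main}
\begin{equation}\label{eq:wedge}
\Pi(\xi_1)\wedge\Pi(\xi_2)=\Pi(\xi_1)\wedge\int_{\xi_1}^{\xi_2}\Pi'\,d\xi
=2(\xi_2-\xi_1)\,q^3\big(\D+O(\kappa)\big).
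\end{equation}

For $n=1$, equation \eqref{eq:jump} reads $\beta(\zeta_1,0)=0$, so
$2\zeta_1\in\pi\mathbb Z$. For $n=2$, both cores have the same midpoint
$\hat I=I_1/2$, and \eqref{eq:jump} reads
\[
\sin2\zeta_1\,\Pi(\cos2\zeta_1)=I_1=-\sin2\zeta_2\,\Pi(\cos2\zeta_2),
\qquad I_1\neq0 .
\]
The two values of $\Pi$ are thus parallel, so \eqref{eq:wedge} forces
$\cos2\zeta_1=\cos2\zeta_2$. Then $\sin2\zeta_1=-\sin2\zeta_2$, and
$\zeta_1+\zeta_2\in\pi\mathbb Z$ exactly.

In both cases $x_c=(\zeta_1+\zeta_n)/2$ lies in $\frac\pi2\mathbb Z$. So
$\overline{\psi(2x_c-x)}$ is also a soliton, and its first core has the same
midpoint data as the first core of $\psi$. The two solitons therefore have the
same outgoing data and differ by a constant phase. Multiplying $\psi$ by half of
that phase makes it \PT-symmetric. This completes the proof of
Theorem~\ref{th1}.

Symmetric pairs do exist. If $\zeta_2=j\pi-\zeta_1$ with $j$ an integer, then
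$I_2=0$ because $\beta$ is odd. For large $j$, the left side of
\eqref{eq:flight} is positive at $\zeta_1=\pi/4$ and tends to $-\infty$ as
$\zeta_1\downarrow0$, so it has a zero.

\paragraph{Three solitons.}
Both sums in \eqref{eq:rule} vanish for three positions that are equally spaced
modulo $\pi$. We put
\[
(\zeta_1,\zeta_2,\zeta_3)=(\xi_1-m\pi,\ \xi_2,\ \xi_3+m\pi),\qquad
\tfrac12m^{-1/2}\le\kappa\le2m^{-1/2},
\]
with $\xi$ in a small fixed ball about $\xi^0=(-\pi/12,\ \pi/4,\ 7\pi/12)$. At
$\xi^0$ we have $h_1=-\frac12$ and $h_2=\frac12$, so $I_1,I_2\ne0$.

Let $Q_*$ be the linear part of $Q(I)$ evaluated at $b_1$. By \eqref{eq:IQ} and
\eqref{eq:main}, $Q(I_k)=h_kQ_*(1+\tO(q))$ for $k=1,2$, and
$\log|Q_*|=-\pi/\kappa+O(|\log\kappa|)$. The left side of \eqref{eq:flight} is
then
\[
\kappa(\zeta_{k+1}-\zeta_k)+\log|h_k|+\log(|Q_*|/\gamma^2)+O(\kappa^4).
\]
Taking the difference of the two equations, and the first equation itself, we
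obtain
\[
\Phi_3:=\log|h_1/h_2|+O(\kappa)=0,\qquad
\Phi_4:=\pi m\kappa-\pi/\kappa+O(|\log\kappa|)=0 .
\]
All four functions $\Phi_j$ are real-analytic in $(\xi,\kappa)$. The error terms
in $\Phi_1,\Phi_2,\Phi_3$ obey the same bounds on a fixed complex neighborhood
of $\xi^0$, so they are also small in $C^1$. The leading terms of these three
functions vanish at $\xi^0$, and their Jacobian there is
\[
\det\begin{pmatrix}\sqrt3&0&-\sqrt3\\ 2&-4&2\\ -4\sqrt3&0&0\end{pmatrix}=48 .
\]
Hence $\Phi_1=\Phi_2=\Phi_3=0$ has a unique solution
$\xi(\kappa)=\xi^0+O(\kappa)$ in the ball, and it is analytic in $\kappa$.

For large $m$, the analytic function $\Phi_4(\xi(\kappa),\kappa)$ is negative at
the left end of the $\kappa$-interval and positive at the right end. So it has
at least one zero $\kappa_m$ and only finitely many, and $m\kappa_m^2\to1$. The
corresponding soliton is not \PT-symmetric, because symmetry would require
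$\zeta_2\in\frac\pi2\mathbb Z$.

Finally, any solution $(\mu,\psi)$ close to it in $\mathbb R\times H^1$ is also
close in $C^1$, by \eqref{eq:psi}. Such a solution has three cores by
Theorem~\ref{th1}, at nearby positions, so it solves the same four equations.
These have finitely many solutions, so the soliton is isolated up to phase. This
proves Theorem~\ref{th2}.

\section{Stokes constants of the sinusoidal lattice}

We first check the standing assumptions. For $|W_0|<\frac12$, an imaginary shift
of $x$ turns the potential of Theorem~\ref{th3} into the real Mathieu potential
$\frac12V_0(1-\sqrt{1-4W_0^2}\cos2x)$, without changing
$\operatorname{tr}\mathcal M$. So the lowest edge is real and simple. In the
Fourier basis, the Mathieu operator has negative off-diagonal entries when
$V_0>0$, so its ground state has positive Fourier coefficients. The imaginary
shift preserves this property. Thus $p(0)\ne0$ and $\langle p^3\bar p\rangle>0$.
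The number $w$ is nonzero, continuous in $V_0$ and positive at $V_0=0$. Hence
\eqref{eq:norm} can be imposed with $\sigma=1$ for all $V_0\ge0$.

The construction of $C_n$ used only reversibility and gauge invariance. Both
persist for complex $V_0$ if the equation for $\tilde\psi$ is given the
potential $V(-x)$. Near any real $V_0\ge0$, the edge, the series of
Section~\ref{sec:series} and the inner solution are holomorphic in $V_0$, and
the limit \eqref{eq:Cn} is uniform. So $C_n$ is holomorphic there, and $\D$ is
real-analytic.

It remains to expand at $V_0=0$. Split $V-\mu_0=V_e+V_o$ into even and odd
parts. Up to an additive constant of order $V_0^2$,
\[
V_e=2V_0a_e\cos2x,\qquad V_o=2iV_0a_o\sin2x,\qquad
a_e=-\tfrac14,\quad a_o=\tfrac12W_0 .
\]
At $V_0=0$ we have $(A,B)=(\psi,\psi')/\sqrt2$ and $(H^N,J^N)=(H_0,J_0)$. For the
rest of this section we evaluate $\rho,H_0,J_0$ on $(\psi,\psi')/\sqrt2$ and its
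tilde counterpart, with $\kappa=0$. By \eqref{eq:psi} and \eqref{eq:chi},
\begin{equation}\label{eq:exact}
H_0'=V_e\rho'-2iV_oJ_0,\qquad J_0'=-iV_o\rho,\qquad
\tfrac14\rho'^2+J_0^2=\rho(H_0-\rho^2).
\end{equation}
At $V_0=0$ the inner solution has $\rho=-t^{-2}$ and $H_0=J_0=0$.

The coefficient of $V_0^k$ in $p$ and $\nu$ contains only harmonics $e^{2inx}$
with $|n|\le k$. The recursions of Section~\ref{sec:series} and the Picard
iteration preserve this property, so $C_n=O(V_0^n)$. For any function $X$ of the
inner solution, let $X_{[n]}(t)$ be $e^{2int}$ times its coefficient of
$V_0^ne^{2inx}$. Abbreviate $(H_0)_{[n]}$ and $(J_0)_{[n]}$ to $H_{[n]}$ and
$J_{[n]}$. Then \eqref{eq:exact} gives
\begin{equation}\label{eq:hier}
\begin{gathered}
H_{[1]}'=2a_e\frac{e^{2it}}{t^3},\qquad J_{[1]}'=ia_o\frac{e^{2it}}{t^2},\qquad
(t^3\rho_{[1]})'=-t^4H_{[1]},\\
H_{[2]}'=e^{2it}\big(a_e\rho_{[1]}'-2ia_oJ_{[1]}\big),\qquad
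J_{[2]}'=-ia_oe^{2it}\rho_{[1]} .
\end{gathered}
\end{equation}
By Lemma~\ref{lem1}, each $X_{[n]}$ is $e^{2int}$ times a function with an
expansion in powers of $1/t$ as $\Real t\to-\infty$. This fixes the constants of
integration. In particular,
\[
\rho_{[1]}=-\frac{t^2}5H_{[1]}+\frac{2a_e}{5t^3}\,G(t),\qquad
G(t)=e^{2it}\Big(-\frac{it^2}2+\frac t2+\frac i4\Big),\qquad G'=t^2e^{2it}.
\]

Let $\oint$ denote integration from $i\infty$ counterclockwise around the origin
and back to $i\infty$. We claim that
\begin{equation}\label{eq:hankel}
C_n=V_0^n\oint(H_{[n]}',J_{[n]}')\,dt+O(V_0^{n+1}),\qquad n=1,2 .
\end{equation}
The function $Y_{[1]}$ solves a linear system of Euler type, forced by $e^{2it}$
times powers of $t$. So it continues to the half-line $\Real t=\ell$,
$\Imag t\ge-M\log\ell$, and is $O(\ell^{2M}|t|^c)$ there, with $c$ independent of
$N$. The coefficient of $V_0^n$ in $f_n$ equals $(H_{[n]},J_{[n]})$ plus terms
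from the $V_0$-dependence of $H^N$, $J^N$ and the Floquet coordinates. Those
terms contain a factor $e^{2it}$ and are at most linear in $Y_{[1]}$, so they
vanish as $\Imag t\to+\infty$.

Next, the expression in \eqref{eq:HJ} vanishes identically at $V_0=0$. Its
contribution to $\partial_tf_n$ at order $V_0^n$ thus also contains a factor
$e^{2it}$ and is at most linear in $Y_{[1]}$. Its integral along the half-line
is $O(\ell^{4M+c'-N})$, with $c'$ independent of $N$, and this tends to $0$ when
$N$ is large. So the coefficient of $V_0^n$ in $C_n$ is the total change of
$(H_{[n]},J_{[n]})$ along a path from $\Real t=-\infty$, below the origin, to
$+i\infty$. Jordan's lemma rotates the left end of the path upward, and
\eqref{eq:hankel} follows.

All the integrals reduce to residues. Integrating by parts,
\begin{align*}
\oint e^{2it}\rho_{[1]}\,dt&=\frac{4a_e}5\oint\frac{e^{2it}G(t)}{t^3}\,dt
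=\frac{4a_e}5\,2\pi i\Big(-\frac i2+2i-2i\Big)=\frac{4\pi a_e}5,\\
\oint e^{2it}J_{[1]}\,dt&=-\frac{a_o}2\oint\frac{e^{4it}}{t^2}\,dt=4\pi a_o .
\end{align*}
Substituting in \eqref{eq:hier} and \eqref{eq:hankel}, we find
\[
C_1=-4\pi iV_0\,(2a_e,\ a_o)+O(V_0^2),\qquad
C_2=-\frac{4\pi i}5V_0^2\,(2a_e^2+10a_o^2,\ a_ea_o)+O(V_0^3).
\]
The terms in $a_e^2a_o$ cancel in the determinant \eqref{eq:D}, which leaves
\[
\D=-128\pi^2a_o^3V_0^3+O(V_0^4)=-16\pi^2W_0^3V_0^3+O(V_0^4).
\]
A nonzero real-analytic function on $[0,\infty)$ has finitely many zeros in each
bounded interval. This proves Theorem~\ref{th3}.

The Wadati potentials $-g^2+ig'$ give an independent check on these constants.
For them $H_0-V_e\rho-2gJ_0$ is conserved, so $\D$ should vanish. The choice
$g=g_0-V_0a_o\cos2x$ gives $a_e=g_0a_o$ and adds the harmonic
$-\frac14V_0^2a_o^2e^{4ix}$ to $V_e$. That harmonic contributes
$8\pi iV_0^2a_o^2$ to the first component of $C_2$, and the cubic term of $\D$
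indeed cancels.

\section{Conclusion}

The exponential asymptotics of band-edge solitons in \PT-symmetric periodic
potentials has been carried to second order and made rigorous. When $\D\ne0$,
bound states obey the two conditions \eqref{eq:rule}, of which only the first is
visible at leading order. The second rules out the non-\PT-symmetric pairs left
unexplained in \cite{NY}, and every two-soliton state is exactly \PT-symmetric.
Asymmetry first appears with three solitons, and the states constructed here
occur at isolated propagation constants $\mu_m$ with $\mu_m-\mu_0\sim-D/m$.

Theorems \ref{th1} and \ref{th2} hold at any simple band edge at which
\eqref{eq:norm} can be imposed and $\D\neq0$. We have verified $\D\ne0$ only at
the lowest edge of the sinusoidal lattice, outside a discrete set of depths. We
have not determined whether that set is empty, or whether it contains the depth
$V_0=6$ used with $W_0=0.25$ in the computations of \cite{NY}. The stability of
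the three-soliton states is also left open.

\end{document}
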